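\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\vac}{|0\rangle}

\begin{document}

\title[Completeness of the $W$ constraints]{The Kac--Wakimoto Hierarchies, the String Equation\\ and the Completeness of the $W$ Constraints}
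\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Kac--Wakimoto hierarchy attached to a Lie algebra of type $A$, $D$ or $E$ and a conjugacy class of its Weyl group, we determine all linear differential equations that the string equation imposes on tau functions. They are exactly the linear consequences of the $W$ constraints. Moreover, every formal solution of the $W$ constraints, at any point of the space of times, is a limit of linear combinations of tau functions that satisfy the string equation. An example of type $D_4$ shows that the point of expansion must in general be allowed to move in this limit. In type $D$ the constraints found by van de Leur already generate all the equations. In particular, they imply the Pfaffian constraints, without any use of the hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

Fukuma, Kawai and Nakayama~\cite{FKN} and Adler and van Moerbeke~\cite{AvM} showed that a tau function of a Gelfand--Dickey hierarchy which satisfies the string equation also satisfies the $W$ constraints of type $A$. Hollowood, Miramontes and S\'anchez Guill\'en~\cite{HMS} conjectured an analogue for more general Kac--Wakimoto hierarchies~\cite{KW}. For its Virasoro part see~\cite{HMS,Saf,Wu}. In type $D$, van de Leur~\cite{vdL} derived from the string equation the constraints of all generators that are quadratic in the fermions, but not those of the Pfaffian generator.

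More is known for the principal hierarchy at the point given by the dilaton shift. There the total descendent potential of a simple singularity satisfies all $W$ constraints, by Bakalov and Milanov~\cite{BM}, and spans their space of solutions, by Liu, Yang and Zhang~\cite{LYZ}. In type $D$ it is also the only tau function that satisfies the string equation~\cite{CM,AM}. At other points the space of solutions is in general infinite dimensional, cf.~\cite{AMM}, and most solutions are not tau functions.

In this paper we ask whether the string equation imposes any further linear equations, and what the solutions of the $W$ constraints are. We treat all types $A$, $D$, $E$ and all conjugacy classes of the Weyl group. Call a tau function that satisfies the string equation a \emph{string tau function}. We obtain four results.
\begin{enumerate}
\item A linear differential operator annihilates all string tau functions if and only if it lies in the closed left ideal generated by the $W$ constraints (Theorem~\ref{T1}). This is the main result. The operator may have any order and need not be a mode of a field.
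\item At every point of the space of times, the solutions of the $W$ constraints are exactly the limits of linear combinations of string tau functions at nearby points (Theorem~\ref{T2}).
\item At generic points, which include those of the minimal models, it suffices to use tau functions at the point itself (Theorem~\ref{T3}). At arbitrary points this is false (Proposition~\ref{counter}).
\item In type $D$ the operators of~\cite[Theorem~4.3]{vdL} generate the whole ideal (Theorem~\ref{T4}). So the Pfaffian constraints are linear consequences of those operators, and the list of~\cite{vdL} admits no independent addition.
\end{enumerate}

Besides~\cite{LYZ}, the closest earlier result in the direction of (2) and (3) that we know is Eynard's theorem that solutions of the loop equations of a matrix model are combinations of matrix integrals~\cite{Ey}. The relation between tau functions and conformal blocks found in~\cite{GIL} is similar in spirit.

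Several of our tools are borrowed. The description of string solutions as connections on the affine line is due to Schwarz~\cite{Sch} and Safronov~\cite{Saf}. Our proof that they satisfy the $W$ constraints, which we need for all conjugacy classes, is an operator form of the derivation of loop equations from Casimir elements in~\cite{BEM}. Lemma~\ref{reduce} extends the degree argument of~\cite{LYZ}. For the converse we deform the algebro-geometric solutions of~\cite{BZF} into string tau functions. We then pass from generic points to all points by the computation behind Kashiwara's lemma on $D$-modules.

\section{The Kac--Wakimoto hierarchies}

\subsection{The basic representation and its $W$-algebra}

Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$ and rank $N$, with Cartan subalgebra $\h$, roots $R$ and invariant form normalized by $(\alpha|\alpha)=2$. Let $G$ be the simply connected group. The basic representation $V=\bigoplus_{d\ge0}V_d$ is a vertex algebra with vacuum $\vac$, conformal vector $\omega$ and fields $Y(v,z)=\sum v_{(k)}z^{-k-1}$. We write $V'$ for its graded dual and $\bar V=\prod V_d=(V')^*$. A vector lies in the \emph{closed span} of a set $X\subset\bar V$ if it agrees, up to each finite degree, with a linear combination of elements of $X$. Equivalently, it is killed by every $p\in V'$ that kills $X$.

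The $W$-algebra $\W=V^G$ consists of polynomials in the $b_{(-k)}$, $b\in\h$, $k\ge1$, applied to $\vac$. Let $P_1,\dots,P_N$ be homogeneous generators of $\C[\g]^G$, of degrees $m_i+1$. We use the following fact from~\cite{FF,FKRW}, see~\cite[Theorem~2.2]{LYZ}. There is $w_i\in\W$ of weight $m_i+1$ which equals $P_i|_\h$ in the variables $b_{(-1)}$, plus monomials that contain some $b_{(-k)}$ with $k\ge2$.

\subsection{The hierarchy and the loop group orbit}

Put $\K=\C((z^{-1}))$ and $\g_\K=\g\otimes\K$, and let $\Res$ be the coefficient of $z^{-1}$. For $x=\sum x_kz^k\in\g_\K$ the operator $\hat x=\sum (x_k)_{(k)}$ acts on $\bar V$. We extend $Y(v,z)$ linearly to $v\in V\otimes\K$, and let $\g[[u]]$ and $G[[u]]$ act on $V$ by $xu^k\mapsto x_{(k)}$. The commutator formula then reads $[\hat x,Y(v,z)]=Y(x(z+u)v,z)$.

If $x\in\g_\alpha\otimes\K$ or $x\in z^{-1}\g[[z^{-1}]]$, then $\hat x$ is locally nilpotent on $V'$, so $e^{\hat x}$ acts on $\bar V$. Any product $\hat g$ of such operators satisfies
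\begin{equation}\label{conj}
\hat g\,Y(v,z)\,\hat g^{-1}=Y(g(z+u)v,z),
\end{equation}
where $g\in G(\K)$ is the corresponding product of the $e^x$. Since $G(\K)$ is generated by root subgroups, every $g\in G(\K)$ has such a lift $\hat g$. By Schur's lemma \eqref{conj} fixes it up to a scalar.

A \emph{tau function} is a nonzero $\tau\in\bar V$ that satisfies the Kac--Wakimoto equation~\cite{KW}
\begin{equation}\label{KWeq}
\Big(L_0\otimes1+1\otimes L_0-\sum_{i}\sum_{k\in\mathbb Z}x^i_{(k)}\otimes x_{i,(-k)}\Big)\tau\otimes\tau=0,
\end{equation}
where $x_i$ and $x^i$ are dual bases of $\g$. This operator commutes with all $\hat x\otimes1+1\otimes\hat x$, so every $\hat g\vac$ is a tau function. The converse is the formal version of a theorem of Peterson and Kac~\cite{PK}.

\begin{Lemma}\label{orbit}
Every tau function is a multiple of some $\hat g\vac$.
\end{Lemma}
\begin{proof}
Since $V'$ is irreducible, the vectors $\langle0|\hat g$ span it. So we may assume that $\tau=\vac+v+\cdots$ with $v\in V_d$, $d>0$. The component of \eqref{KWeq} in $V_d\otimes V_0$ shows that $v=x_{(-d)}\vac$ for some $x\in\g$. Applying $\exp(-x_{(-d)})$ removes $v$. The successive corrections converge to some $e^{\hat\xi}$ with $\xi\in z^{-1}\g[[z^{-1}]]$.
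\end{proof}

\subsection{A bosonization procedure}

Fix a semisimple $\mu\in\g$ with rational eigenvalues such that $\sigma=e^{2\pi i\ad\mu}$ preserves $\h$. Every element of the Weyl group arises as such a $\sigma|_\h$. Let $M$ be a common denominator of the eigenvalues of $\ad\mu$. For $j\in\frac1M\mathbb Z$ put $\h_j=\{b\in\h\mid\sigma b=e^{-2\pi ij}b\}$, and define
\[
\s=\Big\{\sum_{j\le j_0}b_jz^j\ \Big|\ b_j\in\h_j\Big\},\qquad T=\bigoplus_{j>0}\h_jz^j\subset\s .
\]
The degree of a series is its highest power of $z$, and a prime on a series denotes $d/dz$. The map $b\mapsto\tilde b=z^{\ad\mu}b$ identifies $\s$ with a Cartan subalgebra $\tilde\s$ of $\g_\K$.

The fields
\[
Y^\mu(v,z)=Y\big((z+u)^\mu v,z\big)=\sum_k v_{[k]}z^{-k-1}
\]
make $V$ a twisted module over itself~\cite{Li}. Unless we refer to $V_d$, we grade this module by $L_0+\mu_{(0)}$, which gives the same $V'$ and $\bar V$. If $v$ has weight $d$, then $v_{[k]}$ lowers the degree by $k+1-d$.

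The $b_{[j]}$, $b\in\h_j$, form a Heisenberg algebra. Hence $V=\C[T]\otimes\Omega$, where $\Omega$ is the common kernel of the $b_{[j]}$ with $j>0$. The coordinates of $t=\sum t_jz^j\in T$ are the times. For $j>0$, the operator $b_{[j]}$ is the derivative $\partial_\gamma$ in the direction $\gamma=bz^j$, and $b_{[-j]}$ is multiplication by $j(b|t_j)$. We have $\bar V=\bar\Omega[[t]]$ and $V'=\Sym(T)\otimes\Omega'$. An element of $V'$ differentiates, evaluates at $t=0$ and takes a component in $\bar\Omega$. In these variables \eqref{KWeq} becomes the system of Hirota equations attached to $\sigma$, and it is invariant under translations of $t$. If $\sigma$ is a Coxeter element, then $\Omega=\C$ and this is the principal hierarchy.

A \emph{formal function at} $c\in T$ is an $\bar\Omega$-valued power series around $c$. We identify it with an element of $\bar V$ by the shift $t\mapsto c+t$. This shift replaces $Y^\mu(b,z)$ by $Y^\mu(b,z)+(b|c'(z))$, so $w\in\W$ acts on formal functions at $c$ by
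\begin{equation}\label{shift}
\sum_{k\in\mathbb Z}w^c_{[k]}z^{-k-1}=Y^\mu\big(e^{c(z+u)-c(z)}w,z\big).
\end{equation}
The \emph{string equation} at $c$ is $\omega^c_{[0]}\phi=0$. The \emph{$W$ constraints} at $c$ are the equations $w^c_{[k]}\phi=0$ for all $w\in\W$ and $k\ge0$. In the principal case, with Coxeter number $h$, the usual dilaton shift is a nonzero $c\in\h_{1/h}z^{1+1/h}$.

Let $C$ be the centralizer of $\tilde\s$ in $G(\K)$. Kac and Peterson~\cite{KP} proved that the basic representation is irreducible under the Heisenberg algebra together with its centralizer. Thus $\bar V$ has no proper nonzero closed subspace that is invariant under all $b_{[j]}$ and all $\hat g$ with $g\in C$. The choice of $\mu$ does not matter here, because Cartan subalgebras of $\g_\K$ that belong to the same class of the Weyl group are conjugate under $G(\K)$~\cite[\S1]{KL}.

\begin{Lemma}\label{irr}
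For nonzero $\tau\in\bar V$ and nonzero $\eta\in\Omega'$ there is $g\in C$ such that the power series $\langle\eta,(\hat g\tau)(t)\rangle$ is nonzero.
\end{Lemma}
\begin{proof}
Let $X$ be the closed span of the vectors $P(t,\partial)\hat g\tau$, where $g\in C$ and $P$ is a polynomial differential operator. Conjugation by $\hat g$ adds a constant to $b_{[j]}$, so $X$ is invariant under $C$. It is also invariant under the zero modes, as $e^{b_{[0]}}$ lifts an element of $C$. Hence $X=\bar V$. If all the series vanished, $\eta$ would vanish on $X$.
\end{proof}

\section{The string equation and $W$ constraints}

\subsection{The string equation on the Grassmannian}

For $A\in\g_\K$ let $\Psi_A\in G(\K[[u]])$ be the solution of $\partial_u\Psi_A=A(z+u)\Psi_A$ with $\Psi_A|_{u=0}=1$. For $w\in\W$ put $Y_A(w,z)=Y(\Psi_Aw,z)$. Note that $\Psi_Aw$ is a polynomial in $A$ and its derivatives.

If $A^g=g^{-1}Ag-g^{-1}g'$, then $\Psi_{A^g}=g(z+u)^{-1}\Psi_A\,g(z)$. Since $g(z)$ fixes $w$, formula \eqref{conj} gives
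\begin{equation}\label{gauge}
\hat g^{-1}Y_A(w,z)\,\hat g=Y_{A^g}(w,z).
\end{equation}
For $a\in\s$ put $A(a)=\mu z^{-1}+\tilde a$. Then $\Psi_{A(a)}=(z+u)^\mu\exp\big(\int_z^{z+u}a\big)z^{-\mu}$. Thus $Y_{A(a)}(w,z)$ arises from $Y^\mu(w,z)$ by adding $(b|a(z))$ to each $Y^\mu(b,z)$. In particular, the field \eqref{shift} is $Y_{A(c')}(w,z)$.

\begin{Proposition}\label{forward}
For $\tau=\hat g\vac$ and $A\in\g_\K$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Res Y_A(\omega,z)\tau=0$;
\item[(ii)] $A^g\in\g[z]$;
\item[(iii)] $Y_A(w,z)\tau$ has no negative powers of $z$, for all $w\in\W$.
\end{enumerate}
Hence every string tau function satisfies the $W$ constraints.
\end{Proposition}
\begin{proof}
By \eqref{gauge} we may take $g=1$. We have $\Psi_A\omega=\omega+A+\frac12(A|A)\vac$, so
\begin{equation}\label{Lm1}
\Res Y_A(\omega,z)=L_{-1}+\hat A+\tfrac12\Res(A|A).
\end{equation}
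If this kills $\vac$, then $A$ has no negative powers. If $A$ is a polynomial, then $\Psi_Aw\in V[z]$, which gives (iii). Clearly (iii) implies (i). The last assertion follows from Lemma~\ref{orbit}.
\end{proof}

Formula \eqref{gauge} and the implication (ii)$\Rightarrow$(iii) remain valid for $g=e^\xi g_0$, where $g_0\in G(\K)$ and $\xi$ is a power series without constant term in a formal or nilpotent parameter $\epsilon$. In the formal case $A$ may have a pole in $\epsilon$.

\subsection{Linear differential equations}

For a finite dimensional subspace $Z\subset T$ put $\D_Z=\C[Z]\otimes V'$. Its elements are differential operators in all the times, with polynomial coefficients, followed by restriction to $Z$. We view them as polynomial maps $c\mapsto D(c)\in V'$, so that $(D\phi)(c)=\langle D(c),\phi(c+\cdot)\rangle$. Composition with a mode of $\W$ is given by $(D\circ w_{[k]})(c)=D(c)\circ w^c_{[k]}$, and it vanishes for $k\ll0$. Define
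\[
\I_Z=\sum_{w\in\W,\ k\ge0}\D_Z\circ w_{[k]},\qquad \I_c=\sum_{w\in\W,\ k\ge0}V'\circ w^c_{[k]} .
\]
The solutions of the $W$ constraints at $c$ form the dual space of $V'/\I_c$.

Let $\D=\varprojlim\D_Z$ and $\I=\{D\in\D\mid D|_Z\in\I_Z\text{ for all }Z\}$. Thus $\D$ consists of the infinite sums of differential operators that become finite on each $Z$. They can be applied to formal functions at any point. In the principal case $\D$ is an algebra that contains all $w_{[k]}$, and $\I$ is the closed left ideal generated by those with $k\ge0$. In general $\D$ consists of rows of such operators, indexed by a basis of $\Omega$, and we still call $\I$ the ideal of the $W$ constraints.

\subsection{Some useful estimates}

Let $\theta\in T$ have degree $r$ and satisfy $\alpha(\theta)\ne0$ for all roots. Put
\[
\delta=\sum_{\alpha>0}\big(r-\deg\alpha(\theta)\big).
\]
We call $\theta$ \emph{admissible} if $\delta<r-1$. If $r>1$ and the leading coefficient of $\theta$ is regular, then $\theta$ is admissible with $\delta=0$. For every $\sigma$ there are admissible elements with $r-\delta$ arbitrarily large. Indeed, write a regular element of $\h$ as $\sum_{0<j\le1}b_j$ with $b_j\in\h_j$, and take $\theta=z^n\sum b_jz^j$ with $n$ large.

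Fix an admissible $\theta$. The gradients $\nabla P_i(\theta')$ lie in $\s$ and have degree at most $m_i(r-1)$. Their determinant is a nonzero multiple of $\prod_{\alpha>0}\alpha(\theta')$, which has degree $\sum m_i(r-1)-\delta$. By Cramer's rule, $b=\sum f_i\nabla P_i(\theta')$ with $f_i\in\K$ satisfies
\begin{equation}\label{cramer}
\deg f_i+m_i(r-1)\le\deg b+\delta .
\end{equation}
In particular, every nonzero element of
\[
\Lambda=\bigoplus_i\C[z]\,\nabla P_i(\theta')
\]
has degree at least $r-1-\delta>0$. Let $\gr\Lambda\subset T$ be the span of the leading terms of these elements. Choose a graded complement $S$ of $\gr\Lambda$ in $T$, and put $V'_S=\Sym(S)\otimes\Omega'$.

Take a homogeneous $\C[z]$-basis of $\gr\Lambda$, of degrees $j_1,\dots,j_N$. It lifts to a basis of $\Lambda$, and comparing determinants gives $\sum j_i=\sum_{\alpha>0}(\deg\alpha(\theta)-1)$. The eigenvalues of $\sigma|_\h$ are closed under inversion, so $2\sum(\lceil j_i\rceil-j_i)=N-\dim\h_0$. Since $\dim S=\sum(\lceil j_i\rceil-1)$, we find
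\begin{equation}\label{dimS}
2\dim S=\sum_{\alpha\in R}\deg\alpha(\theta)-\dim\g-\dim\h_0 .
\end{equation}

\begin{Lemma}\label{reduce}
Let $Z\subset T$ be a finite dimensional subspace whose elements have degree less than $r-\delta$. Write the points of $Z\oplus\C\theta$ as $c+s\theta$. There is a linear map $\rho\colon V'\to\C[Z][s^{\pm1}]\otimes V'_S$ such that
\[
p-\rho(p)\in\I_{Z\oplus\C\theta}[s^{-1}]\qquad\text{for all }p\in V'.
\]
\end{Lemma}
\begin{proof}
Let $b=\sum f_i\nabla P_i(\theta')\in\Lambda$ have degree $j$ and leading term $\gamma$. Put $\zeta=c+s\theta$ and
\[
W_b=\sum_is^{-m_i}\Res f_i(z)\,Y^\mu\big(e^{\zeta(z+u)-\zeta(z)}w_i,z\big).
\]
This is a combination of $W$ constraints at $\zeta$. We claim that $W_b-\partial_\gamma$ is a finite sum of homogeneous operators, with coefficients in $\C[Z][s^{\pm1}]$, each of which lowers the degree by less than $j$.

The exponential replaces $x_{(-n)}$, for $x\in\h$, by $x_{(-n)}+(x|\zeta^{(n)})/(n-1)!$. Consider a term $\varphi(z)v$ of the result in which $v$ has weight $k$ and $l$ factors have been replaced. Then $l\le m_i+1-k$ and $\deg\varphi\le lr-(m_i+1-k)$. Its contribution to $W_b$ lowers the degree by at most $\deg f_i+\deg\varphi+1-k$.

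Terms with $k=0$ give scalars, and $0<j$. For terms with $k\ge2$, and for those with $k=1$ and $l<m_i$, the bound is at most $j+\delta-r<j$ by \eqref{cramer}. The remaining terms come from $P_i$ and give the Heisenberg operator of $\sum_i f_i\nabla P_i(\theta'+s^{-1}c')$. By \eqref{cramer} this series differs from $b$ by terms of degree at most $j+\delta-r+\deg c<j$. This proves the claim.

A homogeneous $p\in V'$ is the sum of an element of $V'_S$ and of terms $p_1\circ\partial_\gamma$ of the same degree, with $\gamma\in\gr\Lambda$ homogeneous. By the claim, $p_1\circ\partial_\gamma-p_1\circ W_b$ has smaller degree. The lemma follows by induction on the degree.
\end{proof}

\section{A construction of string tau functions}

We keep $\theta$ and $S$ as above. We now show that no relations exist among the derivatives in $V'_S$.

\begin{Proposition}\label{key}
Let $q\ge1$ be an integer and let $c(\epsilon)\in T[\epsilon^{\pm1}]$ satisfy $\epsilon^qc(\epsilon)\in\theta+\epsilon T[\epsilon]$. For all $\epsilon\in\C^\times$ outside a countable set, no nonzero element of $V'_S$ vanishes on all string tau functions at $c(\epsilon)$.
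\end{Proposition}

The proof occupies this section. Let $\s_-\subset\s$ consist of the series of degree less than $-1$. The map $y\mapsto\ell_y$, where $\ell_y(t)=\Res(y|t)$, identifies $\s_-$ with $T^*$.

\subsection{Algebro-geometric tau functions}

\begin{Lemma}\label{spectral}
For every $\ell\in S^*$ there is $y\in\s_-$ with $\ell_y|_S=\ell$ and $P_i(\theta'+y)\in\C[z]$ for all $i$.
\end{Lemma}
\begin{proof}
The second condition says that $\Res\sum f_iP_i(\theta'+y)=0$ for all $b=\sum f_i\nabla P_i(\theta')\in\Lambda$. It suffices to impose it on a $\C$-basis of $\Lambda$ whose leading terms form a basis of $\gr\Lambda$.

Let $b$ have degree $j$ and leading term $\gamma$, and write $y=\sum_{n>0}y_nz^{-n-1}$. The part of the equation that is linear in $y$ is $\Res(b|y)$. It equals $\ell_y(\gamma)$ plus terms in the $y_n$ with $n<j$. By \eqref{cramer}, a term of order $k\ge2$ contains only products of $y_{n_1},\dots,y_{n_k}$ with $\sum n_l\le j+\delta-(k-1)r<j$. So the equations determine $\ell_y$ on $\gr\Lambda$ recursively, and $\ell_y|_S$ is free.
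\end{proof}

Fix such a $y$ and put $a=\theta'+y$. Then $a$ is regular, and \eqref{cramer} holds with $a$ in place of $\theta'$, because $\deg\alpha(a)=\deg\alpha(\theta')$ for all roots. Kostant's section~\cite{Ko2} gives $B\in\g[z]$ with $P_i(B)=P_i(a)$, such that the $\nabla P_i(B(z))$ are linearly independent at every $z\in\C$.

The elements $\tilde a$ and $B$ are regular semisimple with the same invariants. The set of elements of $G$ conjugating one to the other is a torsor under a torus over $\K$, and it has a $\K$-point because $\K$ has dimension one~\cite[Ch.~III, \S2]{Se}. Thus $\tilde a=\Ad(g_0)B$ for some $g_0\in G(\K)$. We may multiply $g_0$ on the left by any element of $C$. Put
\[
\tau_0=\hat g_0\vac,\qquad\fa=\Ad(g_0)\,\g[z].
\]

\begin{Lemma}\label{surj}
We have $\g_\K=\fa+[\tilde a,\g_\K]+\tilde\s_-$.
\end{Lemma}
\begin{proof}
Since $\g_\K=\tilde\s\oplus[\tilde a,\g_\K]$, the right hand side contains $z^{-n}\g[[z^{-1}]]$ for large $n$. So a linear form that vanishes on it is $\Res(x|\cdot)$ for some $x\in\g_\K$. The space $\fa$ is its own orthogonal complement for this pairing. Hence $x\in\fa$ and $x=\tilde b$, where $b\in\s$ has degree at most $0$.

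The $\nabla P_i(B)$ span the centralizer of $B$ over $\K$ and are independent at every point. They therefore form a $\C[z]$-basis of its centralizer in $\g[z]$. Thus $b\in\bigoplus\C[z]\nabla P_i(a)$. Nonzero elements of this module have positive degree by \eqref{cramer}, so $b=0$.
\end{proof}

\subsection{Their deformation}

Let $\gamma\in T$, and let $\kappa$ and $\epsilon$ be formal variables. We look for
\[
\xi=\sum_{k\ge1}\epsilon^k\xi_k,\qquad y_\epsilon=y+\sum_{k\ge1}\epsilon^ky^{(k)},\qquad\xi_k\in\g_\K[\kappa],\quad y^{(k)}\in\s_-[\kappa],
\]
such that, for $A=A\big(c(\epsilon)'+\epsilon^{-q}y_\epsilon-\kappa\gamma'\big)$ and $g=e^\xi g_0$, all coefficients of $\epsilon^qA^g$ lie in $\g[z][\kappa]$. The coefficient of $\epsilon^0$ is $B$. For $k\ge1$ the condition on the coefficient of $\epsilon^k$ has the form
\[
[\tilde a,\xi_k]+\tilde y^{(k)}+(\text{terms already determined})\in\fa[\kappa].
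\]
Here the derivative of $\xi_k$ does not occur, since $q\ge1$. By Lemma~\ref{surj} these conditions can be solved successively. Define
\begin{equation}\label{tau}
\tau=\exp\big(\epsilon^{-q}\ell_{y_\epsilon}(t)\big)\,e^{\kappa\partial_\gamma}\,e^{\hat\xi}\,\tau_0 .
\end{equation}
This is a formal function with coefficients in $\C[[\kappa]]((\epsilon))$. It satisfies \eqref{KWeq}, because each factor is the exponential of an element of the affine Lie algebra.

Moving $Y_{A(c(\epsilon)')}(\omega,z)$ to the right through the first two factors of \eqref{tau} changes $c(\epsilon)'$ into $c(\epsilon)'+\epsilon^{-q}y_\epsilon-\kappa\gamma'$. So by Proposition~\ref{forward} and the sentence after it, $\tau$ satisfies the string equation at $c(\epsilon)$.

View $p\in V'_S$ as a polynomial map $S^*\to\Omega'$. If this map is homogeneous of order $|p|$, then \eqref{tau} gives
\begin{equation}\label{leading}
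\epsilon^{q|p|}\langle p,\tau\rangle=\langle p(\ell),\tau_0(\kappa\gamma)\rangle+O(\epsilon).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key}]
Consider the linear forms $p\mapsto\langle p(\ell),(\partial_\gamma^k\tau_0)(0)\rangle$ on $V'_S$, for all choices of $\ell$, $g_0$, $\gamma$ and $k$. They have no common zero other than $p=0$. Indeed, choose $\ell$ with $p(\ell)\neq0$, and then apply Lemma~\ref{irr} to choose $g_0$.

Let $p_1,p_2,\dots$ be a basis of $V'_S$ consisting of homogeneous polynomial maps, and fix $d$. Choose $d$ of the above forms that are independent on the span of $p_1,\dots,p_d$. Let $\tau_1,\dots,\tau_d$ be the corresponding series \eqref{tau}, built with separate variables $\kappa_1,\dots,\kappa_d$. By \eqref{leading},
\[
\Delta=\det\big(\langle p_i,\tau_j\rangle\big)_{i,j\le d}\neq0\quad\text{in }\C[[\kappa_1,\dots,\kappa_d]]((\epsilon)).
\]

Inside the fraction field of this ring, let $\mathcal R$ be the $\C$-algebra generated by $\epsilon^{\pm1}$, $\Delta^{-1}$ and the coefficients of the $\tau_j$. It has countable dimension. The elements $(\epsilon-\lambda)^{-1}$, $\lambda\in\C$, are linearly independent, so only countably many of them lie in $\mathcal R$. For every other $\lambda$, the element $\epsilon-\lambda$ lies in a maximal ideal. The residue field has countable dimension over $\C$, so it equals $\C$.

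Each component of \eqref{KWeq} and of the string equation involves finitely many coefficients. Hence the $\tau_j$ specialize to string tau functions at $c(\lambda)$, with $\Delta\ne0$. Taking the union of the exceptional sets over all $d$ finishes the proof.
\end{proof}

\section{Completeness of the $W$ constraints}

\subsection{The ideal of all linear constraints}

\begin{Theorem}\label{T1}
Let $\g$ be of type $A$, $D$ or $E$ and let $\sigma$ be arbitrary. For $D\in\D$ the following are equivalent:
\begin{enumerate}
\item[(i)] $D$ annihilates every string tau function, at every point of $T$;
\item[(ii)] $D$ annihilates every formal solution of the $W$ constraints, at every point of $T$;
\item[(iii)] $D\in\I$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition~\ref{forward}. Assume (i) and fix $Z$. Choose an admissible $\theta$ such that $r-\delta$ exceeds the degrees of the elements of $Z$. Put $Z_1=Z\oplus\C\theta$ and $D_1=D|_{Z_1}$. By Lemma~\ref{reduce},
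\[
D_1-E\in\I_{Z_1}[s^{-1}]\qquad\text{for some }E\in\C[Z][s^{\pm1}]\otimes V'_S .
\]
For $c\in Z$ and $s\ne0$, both $D_1(c+s\theta)$ and $\I_{c+s\theta}$ vanish on all string tau functions at $c+s\theta$. Hence so does $E(c,s)$. Apply Proposition~\ref{key} to $c(\epsilon)=c+\epsilon^{-1}\theta$. It shows that $E(c,s)=0$ for uncountably many $s$. Thus $E=0$, and $s^nD_1\in\I_{Z_1}$ for some $n\ge0$.

It remains to remove the factor $s^n$. Composition on the left with $\partial_\theta$ acts on $\D_{Z_1}$, by $F\mapsto\partial F/\partial s+F\circ\partial_\theta$. It commutes with composition on the right with the $w_{[k]}$, so it preserves $\I_{Z_1}$. Therefore
\[
\I_{Z_1}\ni\partial_\theta^n\circ s^nD_1\equiv n!\,D_1\pmod{s\D_{Z_1}} .
\]
Setting $s=0$ gives $D|_Z\in\I_Z$.
\end{proof}

\subsection{The solutions of the $W$ constraints}

\begin{Theorem}\label{T2}
Let $\g$, $\sigma$ and $c\in T$ be arbitrary. A formal function $\phi$ at $c$ satisfies the $W$ constraints if and only if there are points $c_n$, converging to $c$ in a finite dimensional subspace of $T$, and finite linear combinations $\phi_n$ of string tau functions at $c_n$, such that each Taylor coefficient of $\phi_n$ converges to that of $\phi$.
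\end{Theorem}
\begin{proof}
Each component of a $W$ constraint involves finitely many Taylor coefficients and is polynomial in the point. So such limits are solutions, by Proposition~\ref{forward}.

Conversely, let $\phi$ be a solution. Choose an admissible $\theta$ with $r-\delta>\deg c$, and let $U\subset V'$ be finite dimensional. Specializing Lemma~\ref{reduce} at $c$ gives a $\C[s]$-linear map $\rho\colon U[s]\to V'_S[s^{\pm1}]$. Its kernel $K$ is a direct summand of $U[s]$, since the image is torsion free.

The series $\phi(s\theta+\cdot)\in\bar V[[s]]$ satisfies the constraints at $c+s\theta$. Hence for $p\in K$ the power series $\langle p,\phi(s\theta+\cdot)\rangle$ is killed by a power of $s$, and so it is zero. In particular $\phi$ vanishes on $K|_{s=0}$. It follows that $\phi|_U$ is the value at $s=0$ of a $\C[s]$-linear map $\psi\colon U[s]\to\C[s]$ with $\psi(K)=0$.

For all but finitely many $s\in\C^\times$, the fibre of $K$ at $s$ is the kernel of the specialized map $\rho_s$. By Propositions~\ref{forward} and~\ref{key}, for all but countably many $s$ this kernel is the annihilator in $U$ of the string tau functions at $c+s\theta$. For such $s$ the specialization $\psi_s$ agrees on $U$ with a linear combination of them. Now let $U$ exhaust $V'$ and let $s$ tend to $0$ sufficiently fast.
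\end{proof}

At generic points one does not have to move $c$.

\begin{Theorem}\label{T3}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $c$ has degree $r>1$, and its leading term $\theta$ has a regular coefficient;
\item[(b)] $c=s\theta$, where $\theta$ is admissible and $s$ lies outside a countable set depending on $\theta$.
\end{enumerate}
Then the space of solutions of the $W$ constraints at $c$ is the closed span of the string tau functions at $c$. Restriction to $c+S$ maps it bijectively onto $\bar\Omega[[S]]$, where $\dim S$ is given by \eqref{dimS}.
\end{Theorem}
\begin{proof}
Lemma~\ref{reduce} gives $V'=V'_S+\I_c$. We claim that no nonzero element of $V'_S$ kills all string tau functions at $c$. In case (b) this is Proposition~\ref{key} for $c(\epsilon)=\epsilon^{-1}\theta$.

In case (a) take $c(\epsilon)=\sum_j\epsilon^{-Mj}c_jz^j$ and $q=Mr$. The dilation $\epsilon^{M(L_0+\mu_{(0)})}$ preserves \eqref{KWeq} and $V'_S$. It maps the string tau functions at $c$ bijectively onto those at $c(\epsilon)$. So the claim for one value of $\epsilon$ implies the claim for $c$.

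It follows that $V'=V'_S\oplus\I_c$, and that $\I_c$ is the annihilator of the string tau functions at $c$. Passing to dual spaces gives both assertions.
\end{proof}

\begin{Remark}
In the principal case, (a) applies to every $c$ of degree $1+p/h$ with $p>0$ prime to $h$. Indeed, an eigenvector of a Coxeter element whose eigenvalue is a primitive $h$-th root of unity is regular~\cite{Ko1}. These are the points of the minimal models coupled to gravity, and $\dim S=N(p-1)/2$. For $p=1$ we recover the uniqueness theorem of~\cite{LYZ}.
\end{Remark}

\subsection{An example of type $D_4$}

Write $\g=\mathfrak{sl}_2^{\oplus4}\oplus\mathfrak p$ with $\mathfrak p=(\C^2)^{\otimes4}$. Let $E_i,H_i,F_i$ be the standard basis of the $i$-th copy of $\mathfrak{sl}_2$, let $\h$ be spanned by the $H_i$, and let $\mathfrak k$ be the fourth copy. Take
\[
\mu=\tfrac14\sum_{i=1}^3(E_i+F_i),\qquad c=(H_1+H_2-2H_3)\,z^{3/2}.
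\]
Then $\sigma$ is a product of three orthogonal reflections.

\begin{Proposition}\label{counter}
All string tau functions at $c$ are invariant under $\mathfrak k$, but some solution of the $W$ constraints at $c$ is not. Hence the solutions at $c$ are not the closed span of the string tau functions at $c$.
\end{Proposition}
\begin{proof}
Put $A=A(c')$ and consider the connection $\nabla=\partial_z-\ad A$ on $\g_\K$. It is gauge equivalent, by $z^\mu$, to $\partial_z-\ad c'$. Exactly $18$ roots do not vanish on $c$, and $12$ of them are weights of $\mathfrak p$. So the irregularity of $\nabla$ is $27$ on $\g_\K$ and $18$ on $\mathfrak p_\K$. The kernel of $\nabla$ is the centralizer of $c$ in $\g^\sigma$. This is $\mathfrak k$, because $\sigma=-1$ on $H_1,H_2,H_3$, and $\ad\mu$ has eigenvalues $\pm\frac14,\pm\frac34$ on $\mathfrak p$.

We use Deligne's index formula~\cite[II.6]{De}. For a connection on a free $\C[z]$-module of finite rank, $\dim\ker-\dim\operatorname{coker}$ equals the rank minus the irregularity at infinity.

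Let $\tau=\hat g\vac$ be a string tau function at $c$. By Proposition~\ref{forward}, $\fa=\Ad(g)\g[z]$ is stable under $\nabla$. Let $h^0$ and $h^1$ be the dimensions of the kernel and cokernel on $\fa$. Then $h^0-h^1=28-27=1$. The residue pairing identifies $\g_\K/\fa$ with $\fa^*$, so the kernel of $\nabla$ on $\g_\K/\fa$ has dimension $h^1$. Hence $3=\dim\mathfrak k\le h^0+h^1$, and $h^0\ge2$. Thus $\fa\cap\mathfrak k$ contains a Borel subalgebra of $\mathfrak k$.

If $x\in\fa\cap\mathfrak k$, then $zx\in\fa$, so $x_{(1)}$ acts on $\tau$ by a scalar. The commutator of the string operator \eqref{Lm1} with $x_{(1)}$ is $-x_{(0)}$, whence $x_{(0)}\tau=0$. So a Borel subalgebra of $\mathfrak k$ kills $\tau$. As each $V_d$ is finite dimensional, all of $\mathfrak k$ kills $\tau$.

For the second assertion, note that $A$ lies in the first three copies of $\mathfrak{sl}_2\otimes\K$. Apply Theorem~\ref{T3}(a) and Proposition~\ref{forward} to each copy. This gives $g$ in the image of $SL_2(\K)^3$ with $A^g\in\g[z]$. Put $\tau=\hat g\vac$ and $\fa=\Ad(g)\g[z]$. On $\Ad(g)\mathfrak p[z]$ the index of $\nabla$ is $16-18<0$. By the duality above, there is $\xi\in\mathfrak p_\K$ with $\xi\notin\fa$ and $\nabla\xi\in\fa$.

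Over $\C[\epsilon]/(\epsilon^2)$, the gauge transform of $A$ by $e^{\epsilon\xi}g$ is $A^g-\epsilon\Ad(g^{-1})\nabla\xi$, which is a polynomial. Hence $\hat\xi\tau$ satisfies the $W$ constraints. It is nonzero, since $\xi\notin\fa$. Finally, $e^{\pi iH_4}$ fixes $\tau$ and acts by $-1$ on $\mathfrak p$, so it changes the sign of $\hat\xi\tau$.
\end{proof}

We have not determined the exact set of points at which the first conclusion of Theorem~\ref{T3} holds. In particular, we do not know whether it holds at every point of the principal hierarchy. Theorems~\ref{T1} and~\ref{T2} do not depend on this question.

\section{A comparison with the results of van de Leur~\cite{vdL}}

Let $\g$ be of type $D_N$. Then $V$ is the even part of the Fock space of $2N$ orthonormal neutral fermions $\psi^a$. The group $O(2N)$ acts on $V$, and $\W=\W^+\oplus\W^-$, where $\W^+$ consists of the invariants and $\W^-$ transforms by the determinant. By the first fundamental theorem of invariant theory, the vertex algebra $\W^+$ is generated by
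\[
\nu^d=\sum_a\psi^a_{(-d-1)}\psi^a,\qquad d\ge1,
\]
see~\cite{KWY}. The Pfaffian generator $\pi=\psi^1_{(-1)}\cdots\psi^{2N}_{(-1)}\vac$ lies in $\W^-$, and $\pi_{(2N-1)}\pi$ is a nonzero multiple of $\vac$. By~\cite[Section~5]{vdL}, the operators of~\cite[Theorem~4.3]{vdL} are, up to normalization, the modes $\nu^d_{[k]}$ with $k\ge0$ in the principal realization.

\begin{Theorem}\label{T4}
In type $D$, for every $\sigma$ and $Z$,
\[
\I_Z=\sum_{d\ge1,\ k\ge0}\D_Z\circ\nu^d_{[k]} .
\]
In particular, any formal function that is annihilated by these $\nu^d_{[k]}$ is also annihilated by the $\pi_{[k]}$, $k\ge0$.
\end{Theorem}
\begin{proof}
Let $f$ be a linear form on $\D_Z$ that vanishes on the right hand side. Call $v\in\W$ \emph{good} if $f(D\circ v_{[k]})=0$ for all $D\in\D_Z$ and $k\ge0$. We must show that every $v$ is good.

For $v_1,v_2\in\W$, $D\in\D_Z$ and $L$ large, put
\[
\Phi(z_1,z_2)=(z_1-z_2)^Lf\big(D\circ Y^\mu(v_1,z_1)Y^\mu(v_2,z_2)\big).
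\]
The powers of $z_1$ in $\Phi$ are bounded above, and by locality so are those of $z_2$. Hence each homogeneous component of $\Phi$ is a Laurent polynomial. The operator product expansion (see~\cite[Section~3]{BM}) gives
\begin{equation}\label{ope}
\frac1{n!}\,\partial_{z_1}^n\Phi\Big|_{z_1=z_2=z}=f\big(D\circ Y^\mu((v_1)_{(L-1-n)}v_2,z)\big),\qquad n\ge0 .
\end{equation}
If $v_1$ and $v_2$ are good, then $\Phi$ has no negative powers of $z_2$, and by locality none of $z_1$. By \eqref{ope} all products of $v_1$ and $v_2$ are then good. So the good vectors form a vertex subalgebra, which contains $\W^+$.

Now let $v_1=\pi$ and $v_2=v\in\W^-$. All their products lie in $\W^+$, so the left hand side of \eqref{ope} is a polynomial for every $n$. The component of $\Phi$ of degree $l$ contributes a multiple of $z^{l-n}$, which must vanish for $n>l$. That component is thus a combination of the $(z_1-z_2)^nz_2^{l-n}$ with $0\le n\le l$. Hence $\Phi$ is a polynomial.

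We divide by $(z_1-z_2)^L$ in the field $\C((z_2^{-1}))((z_1^{-1}))$, which contains the series $f\big(D\circ Y^\mu(\pi,z_1)Y^\mu(v,z_2)\big)$. The quotient has no negative powers of $z_2$. Therefore
\[
f\big(D\circ\pi_{[i]}\circ v_{[k]}\big)=0\qquad\text{for all }D\in\D_Z,\ i\in\mathbb Z,\ k\ge0 .
\]
The operator product expansion of $\pi$ with itself contains the vacuum. It expresses every $D\in\D_Z$ as a finite combination of the $D\circ\pi_{[l]}\circ\pi_{[i]}$. So $v$ is good. The last assertion follows by applying the equality to $D\circ\pi_{[k]}$.
\end{proof}

Every principal tau function of type $D_{n+1}$ solves the $(n,1)$-reduced DKP hierarchy, see~\cite[Remark~2.1]{vdL}. Theorems~\ref{T1} and~\ref{T4} therefore turn the main theorem of~\cite{vdL} into an equivalence. An operator in $\D$ annihilates all tau functions of that hierarchy which satisfy the string equation if and only if it lies in the closed left ideal generated by the constraints listed there.

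\end{document}
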